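\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\free}{\mathbb{F}}
\newcommand{\ffa}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\rfa}{\mathcal{FF}(\free,\ffa)}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Loxodromics for the relative free factor complex via folding}
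\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gupta's theorem that an outer automorphism of a free group is loxodromic on the free factor complex relative to a non-exceptional free factor system exactly when it is fully irreducible relative to that system. The proof uses one train track map, Stallings folds and the pigeonhole principle.
\end{abstract}
\maketitle

\section{Introduction}

Masur and Minsky \cite{MM} proved that the curve complex of a surface is hyperbolic and that its loxodromic mapping classes are the pseudo-Anosov ones. For a free group $\free$ of rank $n$, Bestvina and Feighn \cite{BF14} proved the corresponding statements about the free factor complex and fully irreducible elements of $\Out(\free)$. Reducible elements are studied by working relative to an invariant free factor system $\ffa$. For this purpose Handel and Mosher \cite{HM14} introduced the \emph{relative free factor complex} $\rfa$, on which the stabilizer $\Out(\free,\ffa)$ of $\ffa$ acts. We give a new proof of the following theorem of Gupta \cite{Gupta}. The case $\ffa=\emptyset$ is included.

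\begin{thmA}
Let $\free$ be a free group of finite rank at least $3$ and let $\ffa$ be a non-exceptional free factor system of $\free$. An element $\Phi\in\Out(\free,\ffa)$ is loxodromic on $\rfa$ if and only if it is fully irreducible relative to $\ffa$.
\end{thmA}

Gupta's proof combines north-south dynamics on a space of relative currents, north-south dynamics on the closure of relative outer space, and a duality between the two spaces. Guirardel and Horbez \cite[Theorem 4.1]{GH} prove the theorem for general free products, using their description of the Gromov boundary by arational trees. For $\ffa=\emptyset$, Handel and Mosher \cite[Remark 4.21]{HM19} give a proof by weak attraction theory, which uses the laminations of both $\Phi$ and $\Phi^{-1}$.

The proof below needs the existence of a train track map for $\Phi$ and standard facts about free factors and simplicial trees. It does not use currents, limit trees, Nielsen paths, a representative of $\Phi^{-1}$ with any dynamical property, or hyperbolicity of the complex. The geometric case needs no separate treatment.

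\subsection*{The absolute case}
The idea is easiest to see when $\ffa=\emptyset$. Let $G$ be a graph supporting a train track map for $\Phi$. Suppose that some element of a proper free factor $B$ crosses a very long segment of the attracting leaf in $G$. Embed the Stallings graph of $B$ in a marked graph and start folding that graph onto $G$. Stop when the number of edges has dropped to a large constant $V$ chosen in advance.

Only finitely many graphs can occur at this stage. The leaf is not carried by a proper subgraph of any of them, so our segment crosses every natural edge. Since $V$ is large, one natural edge is long. Hence each element of $B$ either crosses a long leaf segment or lies in one of finitely many proper subgraphs. By full irreducibility, the second alternative cannot persist for many iterates of $\Phi$. Thus all elements of $B$ pick up long leaf segments at about the same time, and this time is a Lipschitz function on the complex.

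When $\ffa\neq\emptyset$ there are infinitely many graphs of groups with $V$ edges over $G$, because one can twist by elements of the vertex groups. We will see that only finitely many of them carry a long leaf segment, which is enough.

\subsection*{Proof outline}
Let $\Phi$ be fully irreducible relative to $\ffa$. After passing to a power, we fix a train track map $f\colon T\to T$ on a Grushko tree and an invariant line $\ell$, exhausted by segments $t_0\subset t_1\subset\cdots$. A non-peripheral element is \emph{good} if its axis in $T$ contains a legal segment long enough to outlast cancellation (Definition~\ref{D:good}). The folding argument gives the following dichotomy.

\begin{thmB}
There are $M\geq 0$ and a finite set $\cc$ of proper free factor systems containing $\ffa$ with the following property. If non-peripheral elements $g,h$ are carried by the same vertex of $\rfa$ and the axis of $g$ in $T$ contains $t_M$, then $h$ is good or is carried by a member of $\cc$.
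\end{thmB}

A pigeonhole argument removes the second alternative.

\begin{thmC}
There is $P\geq1$ with the following property. If non-peripheral elements $g,h$ are carried by the same vertex of $\rfa$ and $g$ is good, then $\Phi^Ph$ is good.
\end{thmC}

Theorem A follows by considering the first time $\tau(g)$ at which an iterate of $g$ is good.

Several ingredients come from earlier work. The function $\tau$ is a one-sided version of the \emph{well functions} of \cite{HM19}, and they are used there in the same way. Folding a graph that contains the Stallings graph of a free factor, and separating its long natural edges from a bounded subgraph, is a technique found in \cite[Section 2.4]{HM13} and \cite{Ghosh}; see also \cite{BF14}. Lemmas~\ref{L:good} and~\ref{L:fills} are versions of standard facts from \cite{BFH97,BFH00}. Blowing up a vertex to show that a path fails to fill goes back to \cite{BH} and underlies the filling paths of \cite{HM25}. Our contribution is to combine folding to a fixed volume with the finiteness statements of Proposition~\ref{P:finite} and Lemma~\ref{L:escape}.

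\subsection*{The paper is organized as follows:}
Section~\ref{S:prelim} collects background. Section~\ref{S:leaf} treats good elements and the line $\ell$. Theorem B is proved in Section~\ref{S:folding}, and Theorems C and A in Section~\ref{S:main}.

\section{Preliminaries}\label{S:prelim}

\subsection{Free factor systems}
A \emph{free factor system} is a set $\dd=\{[B_1],\dots,[B_j]\}$ of conjugacy classes of non-trivial subgroups such that $\free=B_1*\cdots*B_j*F'$ for some subgroup $F'$. We allow $\emptyset$ and $\{[\free]\}$, and call $\dd$ \emph{proper} if $\dd\neq\{[\free]\}$. The system $\dd$ \emph{carries} the elements that are conjugate into some $B_i$. We write $\dd\sqsubset\ee$, and say that $\ee$ \emph{contains} $\dd$, if every factor of $\dd$ is conjugate into a factor of $\ee$.

The classes of the non-trivial intersections $B\cap C$, with $[B]\in\dd$ and $[C]\in\ee$, form a free factor system $\dd\wedge\ee$ \cite[Section 2.6]{BFH00}. It is the largest system contained in both, and it carries every element carried by both.

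Define the \emph{height} of $\dd$ by $\hgt(\dd)=\sum_{[B]\in\dd}(2\rank B-1)$. It is $\Out(\free)$-invariant, and
\begin{equation}\label{E:height}
\dd\sqsubset\ee,\quad \dd\neq\ee\qquad\Longrightarrow\qquad\hgt(\dd)<\hgt(\ee).
\end{equation}
Indeed, by the Kurosh theorem, the factors of $\dd$ that are conjugate into a given factor $C$ of $\ee$ yield a free factor system of $C$. Their ranks add up to at most $\rank C$. So they contribute less than $2\rank C-1$, unless there is just one of them and it is conjugate to $C$.

\subsection{Relative free factor complex}
Fix a proper system $\ffa=\{[A_1],\dots,[A_k]\}$, where $\free=A_1*\cdots*A_k*F_N$ has rank $n\geq3$. It is \emph{exceptional} if $(k,N)$ is $(2,0)$, $(1,1)$ or $(3,0)$. We assume that it is not, so that
\begin{equation}\label{E:three}
k+N\geq 3.
\end{equation}
The vertices of $\rfa$ are the proper systems that strictly contain $\ffa$, and its simplices are the chains for $\sqsubset$. The complex is connected \cite{HM14}; let $d$ be the path metric on its $1$-skeleton. An element $\Phi\in\Out(\free,\ffa)$ is \emph{loxodromic} if $\lim_{m\to\infty} d(\dd,\Phi^m\dd)/m>0$ for some, hence every, vertex $\dd$. It is \emph{fully irreducible relative to $\ffa$} if no positive power of it fixes a vertex. Neither property changes when $\Phi$ is replaced by a positive power.

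An element of $\free$ is \emph{peripheral} if it is trivial or carried by $\ffa$. It is \emph{simple} if it is non-peripheral and carried by a vertex of $\rfa$. For properties that depend only on conjugacy classes, $\Phi g$ denotes any element of the class $\Phi[g]$.

\subsection{Grushko trees}\label{SS:trees}
All trees are simplicial with edges of length one, and vertices of valence two are allowed. A \emph{Grushko tree} is a minimal $\free$-tree $\Gamma$ such that $\free$ acts freely on the set of edges and the non-trivial vertex stabilizers are the conjugates of the $A_i$. Its \emph{volume} $\vol(\Gamma)$ is the number of edge orbits, which is finite. The hyperbolic elements are the non-peripheral ones, and $\Gamma$ is the union of their axes. Every vertex of $\rfa$ carries a non-peripheral element, because one of its factors is finitely generated and fixes no point of $\Gamma$.

Cutting $\Gamma$ at the vertices of valence at least three divides it into \emph{natural edges}. The quotient graph has first Betti number $N$, and it has $k$ vertices with non-trivial group. An Euler characteristic count gives at most $3N+2k-3<3n$ orbits of natural edges.

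Let $Z\subsetneq\Gamma$ be an invariant subgraph containing all vertices. Collapsing its components gives a minimal tree with at least one edge and trivial edge stabilizers. So the non-trivial stabilizers of components of $Z$ form a proper free factor system $\ff(Z)$ containing $\ffa$. For an edge $\varepsilon$, we write $\ff(\Gamma,\varepsilon)$ for this system when $Z$ is obtained by deleting the interiors of the translates of $\varepsilon$.

We use two more elementary facts.
\begin{enumerate}[(i)]
\item Suppose each $A_i$ fixes a vertex of an $\free$-tree $\Gamma'$, and $\Gamma'$ maps equivariantly to a Grushko tree, edges going to edges. Then the minimal subtree of $\Gamma'$ is a Grushko tree. Indeed, the map shows that $\free$ acts freely on edges and that each vertex stabilizer lies in a conjugate of some $A_i$. If the stabilizer is non-trivial, it equals that conjugate, since a non-trivial element fixes at most one vertex.
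\item Let $g$ be a hyperbolic isometry of a tree. If a bi-infinite $g$-periodic edge path, not necessarily reduced, crosses an edge exactly once, then this edge lies on the axis of $g$. Indeed, the path joins the two ends of the axis, so the edge separates them.
\end{enumerate}

\subsection{Train track maps}
From now until the proof of Theorem A, $\Phi$ is fully irreducible relative to $\ffa$. Passing to a power, we assume that it fixes each $[A_i]$.

A \emph{train track map} for $\Phi$ is a map $f\colon T\to T$ of a Grushko tree with the following properties: it sends vertices to vertices; it satisfies $f(gx)=\varphi(g)f(x)$ for some automorphism $\varphi$ representing $\Phi$; and every $f^m$ is injective on every edge. We take $f$ to be linear on edges.

\begin{theorem}[{\cite{BH}, \cite[Section 8]{FM}}]\label{T:tt}
There is a train track map for $\Phi$.
\end{theorem}

For free groups, one obtains $f$ by collapsing the lower strata of a relative train track map whose filtration realizes $\ffa$; see \cite[Theorem 5.12]{BH} and \cite[Lemma 2.6.7]{BFH00}. The next normalization is also standard.

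\begin{lemma}\label{L:primitive}
Some positive power of $\Phi$ has a train track map $f$ such that the image of every edge crosses every edge orbit at least three times.
\end{lemma}
\begin{proof}
Among all train track maps for positive powers of $\Phi$, choose $f\colon T\to T$ with $\vol(T)$ least, and replace $\Phi$ by the power that $f$ represents. Suppose that some $f^m$ maps into itself a proper $\free$-invariant subgraph $Z$ containing an edge. Take $Z$ maximal. Then $\Phi^m\ff(Z)\sqsubset\ff(Z)$, so these systems are equal by \eqref{E:height}, and $\ff(Z)=\ffa$.

The map $f^m$ is onto because $T$ is minimal. Hence, by maximality, it maps no edge outside $Z$ into $Z$. Collapsing the components of $Z$ sends reduced paths to reduced paths, so $f^m$ induces a train track map on a Grushko tree of smaller volume. This is a contradiction.

Thus all powers of the transition matrix of $f$ are irreducible, and so some power is positive. By \eqref{E:three} we have $\vol(T)\geq2$, so a further power has all entries at least three.
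\end{proof}

\begin{notation}\label{N:main}
Replace $\Phi$ by this power and fix $f\colon T\to T$ as in Lemma~\ref{L:primitive}. Axes are taken in $T$ unless another tree is named, and $\|g\|$ is the translation length of $g$ in $T$. An edge path is \emph{legal} if every $f^m$ is injective on it. This can be checked on subpaths with two edges. Subpaths, translates and $f$-images of legal paths are legal.

Fix an edge $e_0$. Composing $f$ with an element of $\free$, and changing $\varphi$ accordingly, we arrange that $e_0$ lies in the interior of $f(e_0)$. Then the segments $t_m=f^m(e_0)$ are nested, and their union $\ell$ is a legal line with $f(\ell)=\ell$. For every edge $e$, the path $f^{m+1}(e)$ contains a translate of $t_m$.
\end{notation}

Finally we recall bounded cancellation \cite{Cooper}: there is an integer $K\geq1$ such that
\begin{equation}\label{E:bcc}
f(x)=f(y)\qquad\Longrightarrow\qquad\operatorname{diam}f([x,y])\leq K.
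\end{equation}
To see this, choose any continuous $f'\colon T\to T$ with $f'(gx)=\varphi^{-1}(g)f'(x)$. The map $f'f$ is equivariant, so it moves points a bounded distance. Hence the fibers of $f$ have bounded diameter, and \eqref{E:bcc} follows because $f$ is Lipschitz.

\section{The attracting leaf}\label{S:leaf}

\subsection{Good elements}
\begin{definition}\label{D:good}
A non-peripheral element is \emph{good} if its axis contains a legal path with $2K+1$ edges.
\end{definition}

\begin{lemma}\label{L:good}
If $g$ is good, then for every $m\geq0$ the element $\Phi^mg$ is good, and the axis of some conjugate of $\varphi^{m+1}(g)$ contains $t_m$.
\end{lemma}
\begin{proof}
Let $\rho=\sigma^-\sigma\sigma^+$ be a legal path in the axis of $g$, where $\sigma^\pm$ have $K$ edges each and $\sigma$ has at least one. Consider an edge of $f(\rho)$ other than the first $K$ and the last $K$. Its midpoint is at distance more than $K$ from both ends of $f(\rho)$. By \eqref{E:bcc}, no point of the axis outside $\rho$ maps to this midpoint. So the image of the axis crosses the edge exactly once, and by (ii) the edge lies on the axis of $\varphi(g)$.

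The paths $f(\sigma^\pm)$ have at least $2K$ edges. Hence the axis of $\varphi(g)$ contains a legal path that extends $f(\sigma)$ by $K$ edges on each side. By induction the same holds for $\varphi^m(g)$ and $f^m(\sigma)$. Both assertions follow.
\end{proof}

\subsection{The leaf fills}
Say that a subgroup $H$ \emph{supports} $\ell$ if the edges of $\ell$ lie in finitely many $H$-orbits. A system $\dd$ supports $\ell$ if some $H$ with $[H]\in\dd$ does.

\begin{lemma}\label{L:fills}
\begin{enumerate}[(a)]
\item No proper free factor system containing $\ffa$ supports $\ell$.
\item Let $\Gamma$ be a Grushko tree and $\Gamma\to T$ an equivariant map sending each edge to an edge or a vertex. A line $L\subset\Gamma$ that maps onto $\ell$ crosses every edge orbit of $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $H$ supports $\ell$, then so does $\varphi(H)$, because $f(\ell)=\ell$. If $H$ and $H'$ support $\ell$, then so does $H\cap H'$: since $\free$ acts freely on edges, two edges in the same $H$-orbit and the same $H'$-orbit are in the same $(H\cap H')$-orbit.

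Let $\dd$ have least height among the systems that contain $\ffa$ and support $\ell$. Then $\dd\wedge\Phi\dd$ is another such system. By \eqref{E:height}, $\dd=\dd\wedge\Phi\dd=\Phi\dd$. A subgroup that fixes a vertex of $T$ cannot support the unbounded line $\ell$, so $\dd\neq\ffa$. Full irreducibility gives $\dd=\{[\free]\}$, which has larger height than every proper system.

(b) Suppose that $L$ misses the orbit of an edge $\varepsilon$. Then $L$ lies in one component of the complement of this orbit. The stabilizer of that component has finitely many orbits of edges in it, so it supports $\ell$. Thus $\ff(\Gamma,\varepsilon)$ supports $\ell$, contrary to (a).
\end{proof}

\subsection{A base point}
The next lemma is used only to provide a starting point in the proof of Theorem A.

\begin{lemma}\label{L:base}
There is a simple element $g$ such that $\{m\in\mathbb{Z}:\Phi^mg\text{ is good}\}$ is non-empty and bounded below.
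\end{lemma}
\begin{proof}
The set is bounded below for every simple $g$. Otherwise, by Lemma~\ref{L:good}, each $t_m$ lies in a translate of the axis of $g$. Only finitely many translates of this axis contain $e_0$, so one of them is $\ell$. Then any system carrying $g$ supports $\ell$, contrary to Lemma~\ref{L:fills}(a).

Suppose that the set is empty for every simple $g$, and let $m\geq0$. The axis of $\varphi^m(g)$ lies in the $f^m$-image of the axis of $g$. So, modulo $\varphi^m(g)$, it is covered by $\|g\|$ legal paths, each sharing at most $2K$ edges with it. Hence $\|\varphi^m(g)\|\leq2K\|g\|$.

Let $X$ be a basis of $\free$ made of bases of $A_1,\dots,A_k,F_N$. By \eqref{E:three}, the elements $s$ and $st$, for $s,t\in X$, are all simple or peripheral. So there is $R$ with $\|\varphi^m(s)\|\leq R$ and $\|\varphi^m(st)\|\leq R$ for all $m\geq0$.

We now use the argument of Serre's lemma. For $a\in\free$ let $C_a$ be its axis or fixed set. By \cite[Section 1]{CM},
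\[
d_T(x,ax)=\|a\|+2d_T(x,C_a),\qquad \|ab\|=\|a\|+\|b\|+2d_T(C_a,C_b)\ \text{ if }C_a\cap C_b=\emptyset.
\]
Therefore, for fixed $m$, the subtrees $\{x: d_T(x,\varphi^m(s)x)\leq R\}$, $s\in X$, meet pairwise, and so have a common point. It follows that $\|\varphi^m(h)\|\leq R|h|_X$ for all $h\in\free$ and $m\geq0$, where $|h|_X$ is word length.

On the other hand, $\ell$ contains distinct edges $e$ and $he$ oriented in the same direction. Every two-edge subpath of the axis of $h$ is a translate of a subpath of $\ell$. So this axis is legal and $\|\varphi^m(h)\|\geq3^m$, a contradiction.
\end{proof}

\section{Folding to a fixed volume}\label{S:folding}

A \emph{tree over $T$} is a Grushko tree $\Gamma$ with an equivariant map $\beta\colon\Gamma\to T$ that sends edges to edges. We identify two of these if there is an equivariant isomorphism commuting with the maps to $T$. A segment or line in $T$ \emph{lifts} to $\Gamma$ if $\beta$ maps some segment or line isomorphically onto it.

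\subsection{Trees adapted to a free factor system}

\begin{lemma}\label{L:fold}
Let $\dd$ be a vertex of $\rfa$ and let $V\geq\vol(T)$ be an integer. There is a tree $\Gamma$ over $T$ with $V\leq\vol(\Gamma)\leq V+1$ such that
\begin{itemize}
\item[$(*)$] $\beta$ is injective on the axis in $\Gamma$ of every non-peripheral element carried by $\dd$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $S$ be a minimal $\free$-tree with trivial edge stabilizers whose non-trivial vertex stabilizers represent $\dd$. It has an edge because $\dd$ is proper. For each vertex $x$ of $S$, choose equivariantly a minimal $\operatorname{Stab}(x)$-invariant subtree $T_x\subset T$, which may be a single vertex. Replace $x$ by a copy of $T_x$, and attach the edges of $S$ equivariantly to vertices of these copies. Map each copy to $T$ by inclusion. Subdivide each edge of $S$ into at least $V$ edges and map it, equivariantly, to an edge path with the required endpoints; the path need not be reduced.

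The resulting tree is minimal, because $S$ and the $T_x$ are. Each $A_i$ lies in some $\operatorname{Stab}(x)$, and so fixes a vertex of $T_x$. By (i) we have a tree over $T$ of volume at least $V$. It satisfies $(*)$, since the axes in question lie in the copies of the $T_x$.

Among the trees over $T$ that satisfy $(*)$ and have volume at least $V$, let $\Gamma$ have least volume. Suppose that $\vol(\Gamma)\geq V+2$. Then $\beta$ is not injective, so it identifies two distinct edges $e,e'$ with a common initial vertex. These lie in different orbits, because $\free$ acts freely on the edges of $T$. Identify $ge$ with $ge'$ for all $g\in\free$. This is a Stallings fold \cite{Stallings,BF91}, and it factors $\beta$ through an $\free$-tree with one edge orbit fewer. By (i), the minimal subtree $\Gamma'$ of the folded tree is a tree over $T$. It satisfies $(*)$, since an axis on which $\beta$ is injective maps isomorphically to an axis in the folded tree.

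An edge of $\Gamma$ outside the orbits of $e$ and $e'$ lies on some axis and is not identified with any other edge. By (ii), its image lies in $\Gamma'$. Hence $V\leq\vol(\Gamma)-2\leq\vol(\Gamma')<\vol(\Gamma)$, contrary to the choice of $\Gamma$.
\end{proof}

\subsection{Trees carrying a long leaf segment}

\begin{proposition}\label{P:finite}
For every $V$ there is $M$ such that $t_M$ lifts to only finitely many trees over $T$ of volume at most $V$, and $\ell$ lifts to each of these trees.
\end{proposition}
\begin{proof}
Let $\mathcal{T}_m$ be the set of trees over $T$ of volume at most $V$ to which $t_m$ lifts. These sets decrease with $m$. We prove the following claim: \emph{every sequence $\Gamma_m\in\mathcal{T}_m$ has a constant subsequence, and $\ell$ lifts to its value.} The claim rules out a sequence of distinct trees, so $\mathcal{T}_m$ is eventually finite, and hence eventually equal to some $\mathcal{T}_M$. Applying the claim to constant sequences shows that $\ell$ lifts to each member of $\mathcal{T}_M$.

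To prove the claim we pass to a subsequence three times. First, since $\free$ acts freely on edges, the $\free$-set of edges of $\Gamma_m$, with its map to the edges of $T$, is determined by the number of edge orbits lying over each edge orbit of $T$. So we may assume that all $\Gamma_m$ have the same $\free$-set $E$ of oriented edges, with the same reversal $a\mapsto\bar a$ and the same finite-to-one map $\beta$ to the oriented edges of $T$. The tree $\Gamma_m$ is then determined by the equivalence relation $\sim_m$ on $E$ of having the same initial vertex.

Second, we may assume that the set $E_0\subset E$ of edges whose initial vertex has non-trivial stabilizer is independent of $m$, since it is a union of orbits. The map $\beta$ is injective on such vertices. So two edges of $E_0$ are $\sim_m$-related exactly when their images have the same initial vertex, and the restriction of $\sim_m$ to $E_0$ is independent of $m$.

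Third, write $\ell=\cdots e_{-1}e_0e_1\cdots$ and choose a lift of $t_m$ to each $\Gamma_m$. By a diagonal argument we may assume that, for each $i$, the edge of this lift over $e_i$ is the same edge $a_i\in E$ for all large $m$.

Let $\sim$ be the smallest $\free$-invariant equivalence relation on $E$ that contains the common relation on $E_0$ and satisfies $\bar a_i\sim a_{i+1}$ for all $i$. Any one relation $a\sim a'$ follows from finitely many of these generating relations, so it implies $a\sim_m a'$ for all large $m$. Consequently, if $a\notin E_0$, then the class of $a$ avoids $E_0$ and contains at most one edge from each orbit. Thus there are only finitely many orbits of related pairs outside $E_0$. It follows that, for all large $m$, the whole relation $\sim$ is contained in $\sim_m$. For such $m$, the edges $a_i$ form a line $L\subset\Gamma_m$ that lifts $\ell$.

Suppose that $\sim$ differs from $\sim_m$. Then the edges leaving some vertex $u$ of $\Gamma_m$ form at least two $\sim$-classes, and $u$ has trivial stabilizer. Blow $u$ up to a new edge $\varepsilon$, attaching one class to one end of $\varepsilon$ and the remaining classes to the other end. Do this equivariantly at all translates of $u$. The new tree is cocompact and has no vertices of valence one, so it is minimal, and hence a Grushko tree. Since $\bar a_i\sim a_{i+1}$, the edges $a_i$ still form a line, and this line crosses no translate of $\varepsilon$. This contradicts Lemma~\ref{L:fills}(b). So $\sim_m$ equals $\sim$ for all large $m$, which proves the claim.
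\end{proof}

\subsection{Proof of Theorem B}
\begin{proof}
Let $V=\max\{\vol(T),\,3n(2K+1)\}$. Apply Proposition~\ref{P:finite} with volume bound $V+1$ to get $M$ and a finite set $\mathcal{T}$ of trees over $T$. Let
\[
\cc=\{\ff(\Gamma,\varepsilon):\Gamma\in\mathcal{T},\ \varepsilon\text{ an edge of }\Gamma\}.
\]
This is a finite set of proper systems containing $\ffa$.

Let $g,h$ be non-peripheral elements carried by a vertex $\dd$, and suppose that the axis of $g$ contains $t_M$. Take $\Gamma$ from Lemma~\ref{L:fold}. By $(*)$, the axes of $g$ and $h$ in $\Gamma$ map isomorphically to their axes in $T$. In particular $t_M$ lifts to $\Gamma$. So $\Gamma\in\mathcal{T}$, and $\ell$ lifts to a line $L\subset\Gamma$.

Since $\vol(\Gamma)\geq3n(2K+1)$, some natural edge $I$ of $\Gamma$ has at least $2K+1$ edges. Let $\varepsilon$ be one of them; any line that crosses $\varepsilon$ contains $I$. By Lemma~\ref{L:fills}(b), $L$ contains a translate of $I$. So $\beta$ maps $I$ isomorphically onto a legal path.

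If the axis of $h$ in $\Gamma$ crosses a translate of $\varepsilon$, then its axis in $T$ contains a translate of $\beta(I)$, and $h$ is good. Otherwise $h$ is carried by $\ff(\Gamma,\varepsilon)\in\cc$.
\end{proof}

\section{Proof of main theorem}\label{S:main}

\begin{lemma}\label{L:escape}
Let $\cc$ be a finite set of proper free factor systems containing $\ffa$. There is $p\geq0$ such that, for every non-peripheral $h$, at least one of $h,\Phi h,\dots,\Phi^ph$ is carried by no member of $\cc$.
\end{lemma}
\begin{proof}
We may assume that $\cc\neq\emptyset$. For a word $w=(\dd_0,\dots,\dd_j)$ in the alphabet $\cc$, put
\[
\ee(w)=\dd_0\wedge\Phi^{-1}\dd_1\wedge\cdots\wedge\Phi^{-j}\dd_j.
\]
This is a proper system containing $\ffa$. The largest height of $\ee(w)$, over words of length $j+1$, is non-increasing in $j$. So it has a constant value $c$ for all $j\geq p$, for some $p$.

Let $r$ be the number of words of length $p+1$. Choose $w=(\dd_0,\dots,\dd_{p+r})$ with $\hgt(\ee(w))=c$, and put $w_i=(\dd_i,\dots,\dd_{i+p})$ for $0\leq i\leq r$. Then $\Phi^i\ee(w)\sqsubset\ee(w_i)$ and $\hgt(\ee(w_i))\leq c$. By \eqref{E:height}, $\Phi^i\ee(w)=\ee(w_i)$. Two of the $r+1$ words $w_i$ coincide, so a positive power of $\Phi$ fixes $\ee(w)$. Hence $\ee(w)=\ffa$ and $c=\hgt(\ffa)$.

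It follows that $\ee(v)=\ffa$ for every word $v=(\dd'_0,\dots,\dd'_p)$. If $\Phi^ih$ is carried by $\dd'_i$ for each $i$, then $h$ is carried by $\ee(v)$, and so is peripheral.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take $M$ and $\cc$ from Theorem B and $p$ from Lemma~\ref{L:escape}, and put $P=M+1+p$. Let $g,h$ be non-peripheral elements carried by a vertex $\dd$, with $g$ good. For each $j\geq M+1$, Lemma~\ref{L:good} gives a conjugate of $\varphi^j(g)$ whose axis contains $t_M$. The vertex $\Phi^j\dd$ carries this conjugate and also $\Phi^jh$. By Theorem B, $\Phi^jh$ is good or is carried by a member of $\cc$. By Lemma~\ref{L:escape}, the second alternative fails for some $j$ with $M+1\leq j\leq P$. Then $\Phi^jh$ is good, and so is $\Phi^Ph$ by Lemma~\ref{L:good}.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $\Phi$ is not fully irreducible relative to $\ffa$, then a power of it fixes a vertex, so it is not loxodromic.

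Suppose that $\Phi$ is fully irreducible relative to $\ffa$, and replace it by the power of Notation~\ref{N:main}. For non-peripheral $h$, define
\[
\tau(h)=\inf\{m\in\mathbb{Z}:\Phi^mh\text{ is good}\}\in\mathbb{Z}\cup\{\pm\infty\}.
\]
Then $\tau(\Phi^mh)=\tau(h)-m$. Applying Theorem C to iterates, we get $\tau(h')\leq\tau(h)+P$ whenever $h$ and $h'$ are carried by the same vertex.

By Lemma~\ref{L:base}, some vertex $\dd$ carries an element $g$ with $\tau(g)$ finite. Let $\Phi^m\dd=\dd_0,\dd_1,\dots,\dd_r=\dd$ be an edge path in $\rfa$. For $1\leq i\leq r$, choose a non-peripheral element $g_i$ carried by the smaller of $\dd_{i-1}$ and $\dd_i$, and hence by both. Put $g_0=\Phi^mg$ and $g_{r+1}=g$. For $0\leq i\leq r$, the vertex $\dd_i$ carries both $g_i$ and $g_{i+1}$. Therefore
\[
\tau(g)\leq\tau(\Phi^mg)+(r+1)P=\tau(g)-m+(r+1)P.
\]
Thus $d(\dd,\Phi^m\dd)\geq m/P-1$ for all $m\geq0$, and $\Phi$ is loxodromic.
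\end{proof}

\end{document}
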